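# Expansion and Reciprocity in Social Learning with Endogenous Timing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents on a network hold bounded private signals and choose when, if ever, to take an irreversible action. We prove that network expansion forces approximate learning in every equilibrium. On any large sparse network, directed or undirected and with arbitrary cycles, the average probability of error is $O(\lambda+1-\delta)$, where $\lambda$ measures spectral expansion and $\delta$ is the discount factor. If the expansion comes from one-way links, any fixed spectral gap gives error $O(1-\delta)$. The same rate holds in symmetric equilibria on every nonamenable Cayley graph without directed cycles. With reciprocal links the error need not vanish, even on networks with the large-scale geometry of a regular tree.

## 1 Introduction

A person considering an irreversible investment can wait to see whether her acquaintances make it. They can wait for her too. The amount of information that reaches her is therefore an equilibrium outcome, and patience may simply lead everyone to reveal less.

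Hann-Caruthers, Pan and Tamuz (2024), henceforth HPT, introduced a model of this problem on a social network. They showed that on the line the probability of a wrong long-run decision stays bounded away from zero. On a directed regular tree it vanishes in symmetric equilibria as agents become patient. Both proofs use the absence of cycles. HPT left general networks open, and asked in particular whether their positive result extends to graphs with a geometry like that of trees.

We show that expansion suffices for approximate learning, whatever the local structure of the network. If a large sparse network contains an expander with parameter $\lambda$, then in every equilibrium the average error is at most a constant times $\lambda+1-\delta$. The equilibrium may be asymmetric, and the network may be full of triangles and cliques.

Whether the error actually tends to zero depends on reciprocity. It does when the expanding links are one-way. For instance, two random one-way links per agent, added to any large network of bounded degree, bring the error down to $O(1-\delta)$ in every equilibrium.

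No bounded number of reciprocal links gives such a guarantee for all signal distributions. For suitable signals, every undirected network of bounded degree has an equilibrium in which agents do barely better than a coin toss. Learning can also fail in symmetric equilibria on a tree of households. So the answer to HPT's question is positive for nonamenable Cayley graphs without directed cycles, and negative for nonamenable Cayley graphs in general.

### 1.1 Related literature

The closest work is HPT. Besides the results above, they show that an agent of high degree is likely to be correct when private beliefs are nonatomic and the discount factor takes a suitable intermediate value. Our bounds apply to arbitrarily patient agents.

Chamley and Gale (1994) and Chamley (2004) study endogenous timing when all actions are public. The comparison between acting now and waiting one period, central to their work, is the starting point of our Theorem 1. Our one-way results develop HPT's idea that an agent can improve on two neighbors by combining their actions. This is a form of the improvement principle of Gale and Kariv (2003) and Acemoglu et al. (2011).

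Expanders have been used to obtain learning under majority dynamics (Mossel, Neeman and Tamuz, 2014) and with a random exogenous order of moves (Arieli, Sandomirskiy and Smorodinsky, 2020). We also use the known principle that locally generated random variables on a nonamenable graph cannot nearly agree unless they are nearly constant. See Backhausz and Virág (2017) and, for coordination games, Hutchcroft, Rospuskova and Tamuz (2026).

With exogenous timing, Board and Meyer-ter-Vehn (2021) find that undirected links and cliques reduce learning. Our negative results point the same way. They contrast with Mossel, Sly and Tamuz (2015), where actions are reversible and reciprocity, together with bounded degree, guarantees learning.

## 2 Model

We use the model of HPT. The state $\theta$ is uniform on $\{H,L\}$. We write $\mathbb P_\theta$, $\mathbb E_\theta$ and $\mathrm{Var}_\theta$ for conditional probability, expectation and variance. Signals are conditionally i.i.d. Agent $i$'s signal has likelihood ratio $\ell_i\in[\alpha,\beta]$ for $H$ against $L$, where $0<\alpha<1<\beta<\infty$. Signals are informative:
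$$v:=\mathbb E_L(\ell_i-1)^+=\mathbb E_L(1-\ell_i)^+>0.$$
An agent's *type* $\omega_i$ consists of her signal and an independent randomization device. Throughout, $C$ denotes a constant that depends only on $\alpha,\beta,v$ and may change from line to line.

The network is a directed graph of finite degree. A link $(i,j)$ means that $i$ sees the past actions of her neighbor $j$. In each period $t=0,1,\dots$ an agent may irreversibly adopt. Let $\tau_i$ be her adoption time and let $z_i=\delta^{\tau_i}$, with $z_i=0$ if she never adopts. Her payoff is $z_i$ in state $H$ and $-z_i$ in state $L$. Equilibrium means Bayes–Nash equilibrium. The probability that she is eventually correct is
$$p_i=\tfrac12\mathbb P_H[\tau_i<\infty]+\tfrac12\mathbb P_L[\tau_i=\infty].$$

### 2.1 Expansion

Consider a network $G$ with $n$ agents whose in-degrees and out-degrees are at most $\Delta$, where $\Delta\ge2$. Write $\langle\cdot\rangle$ for the average over agents, and $J$ for the matrix with all entries $1/n$. Using the Euclidean operator norm, define
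$$\lambda(G)=\min\{\|P-J\|:\ P_{ij}=0\text{ unless } j=i \text{ or } i\text{ observes }j\}.$$
For a regular undirected graph, $\lambda(G)$ is at most the second largest absolute eigenvalue of the random walk. Adding links can only decrease it. Set
$$R=\Big\lceil\frac1{1-\delta}\log\frac2{1-\delta}\Big\rceil,$$
so that $\delta^R\le1-\delta$. The network is *large* if $n\ge\Delta^{6R}$. A link $(i,j)$ is *one-way* if there is no directed path of length at most $R$ from $j$ to $i$.

Our infinite networks are *Cayley networks*. The agents form a group with identity $o$, generated by a finite set $S\not\ni o$. Agent $g$ observes $gs$ for each $s\in S$. An equilibrium is *symmetric* if it is invariant under left multiplication. For a finitely supported probability measure $\mu$ on the group, let $\rho(\mu)$ be the $\ell^2$ norm of the operator $f\mapsto\sum_s\mu(s)f(\cdot\,s)$. Let $\rho$ be this norm for the uniform measure on $S\cup S^{-1}$. The group is nonamenable if and only if $\rho<1$ (Kesten, 1959).

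## 3 Results

### 3.1 Preliminary observations

Fix the other agents' strategies, and consider the play in which $i$ never adopts. A *rule* for $i$ is a stopping time based on what she sees her neighbors do in that play. The actual play coincides with it until she adopts. Hence a strategy is a choice of a rule $\sigma_\omega$ for each type $\omega$.

Given $\theta$, that play is independent of her type. So in equilibrium almost every type, with likelihood ratio $\ell$, maximizes
$$u(\ell,\sigma)=\ell\,\mathbb E_H\delta^\sigma-\mathbb E_L\delta^\sigma$$
over rules $\sigma$. Twice her expected payoff is
$$U_i=\mathbb E_Hz_i-\mathbb E_Lz_i=\int u(\ell,\sigma_\omega)\,d\mathbb P_L(\omega).$$

We use three elementary facts. First, in equilibrium,
$$v\le U_i\le1,\qquad \mathbb P_H[\tau_i=t]\ge\mathbb P_L[\tau_i=t]\quad\text{for all }t<\infty.\tag{1}$$
Indeed, the agent could follow her signal in period $0$, and she could replace adoption at $t$ by never adopting. Both observations appear in HPT.

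Second, for $A,B\ge0$,
$$\mathbb E_L|\ell A-B|\ge v\max\{A,B\}.\tag{2}$$
This holds because $|\ell A-B|$ is at least $A(\ell-1)^+$ when $A\ge B$, and at least $B(1-\ell)^+$ when $B\ge A$.

Third, an agent's actions through period $R$ depend only on the types of agents reachable from her in at most $R$ steps. Given $\theta$, they are therefore independent of agent $j$'s actions through period $R$, for all but $\Delta^{2R+2}$ agents $j$. Suppose each $f_i\in[0,1]$ is a function of $i$'s actions through period $R$. Then $\mathrm{Cov}_\theta(f_i,f_j)\le\mathbb E_\theta f_i$, and $2^R\ge1/(1-\delta)$. So in a large network
$$\mathrm{Var}_\theta\langle f_i\rangle\le\frac{\Delta^{2R+2}}n\langle\mathbb E_\theta f_i\rangle\le(1-\delta)^2\langle\mathbb E_\theta f_i\rangle.\tag{3}$$

Equilibria exist on finite networks, and symmetric equilibria exist on Cayley networks. To see this, represent a strategy by the joint law of $(\ell,\sigma_\omega)$ in state $L$. Rules form a compact metrizable space, and discounting makes payoffs continuous, so the fixed point theorem of Glicksberg (1952) applies.

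### 3.2 Learning on expanding networks

Our first main result places no restriction on cycles or on the equilibrium.

**Theorem 1.** *In every equilibrium on every large network $G$,*
$$\langle1-p_i\rangle\le C\big(\lambda(G)+1-\delta\big).$$

When the links are one-way, any spectral gap is enough for the error to vanish.

**Theorem 2.** *Let $P$ be a doubly stochastic matrix supported on the links of a large network, with $\|P-J\|\le\lambda<1$. Let $\zeta$ be the fraction of agents $i$ for whom some link $(i,j)$ with $P_{ij}>0$ is not one-way. Then in every equilibrium*
$$\langle1-p_i\rangle\le C\,\frac{1-\delta+\zeta}{1-\lambda}.$$

The links outside the support of $P$ are unrestricted. Both theorems therefore apply to small-world networks, which combine local structure with random distant ties.

**Corollary 1.** *Fix $\delta$ and any sequence of networks of bounded degree with $n\to\infty$. With probability tending to one, the following bounds hold in every equilibrium of the enlarged network.*

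*(a) If each $i$ also observes $\pi_1(i)$ and $\pi_2(i)$, for independent uniform permutations $\pi_1,\pi_2$, then $\langle1-p_i\rangle\le C(1-\delta)$.*

*(b) If a uniform undirected $d$-regular graph is added, with $d\ge3$ fixed and $dn$ even, then $\langle1-p_i\rangle\le C(d^{-1/2}+1-\delta)$.*

On Cayley networks the bounds hold for every agent.

**Theorem 3.** *Consider any symmetric equilibrium on a Cayley network.*

*(a) For every probability measure $\mu$ on $S\cup\{o\}$, we have $1-p_i\le C(\rho(\mu)+1-\delta)$.*

*(b) If the group is nonamenable and the network has no directed cycle, then $1-p_i\le C(1-\delta)/(1-\rho)$.*

For example, let agents observe everyone within distance $k$ in a nonamenable undirected Cayley graph. Part (a), applied to the $k$-step random walk, gives error at most $C(\rho^k+1-\delta)$.

For a free group, part (b) is HPT's theorem on directed trees, now with a rate. It also covers products of nonabelian free groups, and surface groups of genus at least two, with their standard generators. The underlying graphs in these examples have cycles through every edge.

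### 3.3 Failures under reciprocal observation

The restrictions on direction in Theorems 2 and 3(b) cannot be removed.

**Theorem 4.** *For every $\Delta\ge2$ and $\varepsilon>0$ there are a bounded binary signal distribution and a $\delta_0<1$ with the following property. For every $\delta\ge\delta_0$, every finite or infinite undirected network with degrees at most $\Delta$ has a pure equilibrium in which $p_i\le\frac12+\varepsilon$ for all $i$.*

By Theorem 1, the signals here must depend on $\Delta$. The next result uses fixed signals and symmetric equilibria. Define $G_m$ by replacing each vertex of the undirected $3$-regular tree with a *household* of $m$ agents. Each agent observes her housemates and all members of the three adjacent households. This is a Cayley network of the nonamenable group $(\mathbb Z_2*\mathbb Z_2*\mathbb Z_2)\times\mathbb Z_m$.

**Theorem 5.** *There is a bounded binary signal distribution such that, for every $m\ge2$ and along a sequence $\delta\to1$, the network $G_m$ has equilibria that are invariant under all its automorphisms and satisfy $p_i\le0.98$ for all $i$.*

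Thus tree-like geometry does not guarantee learning, even together with symmetry and arbitrarily high degree.

## 4 Equilibria on expanders

We outline the proof of Theorem 1, which is given in Appendix A. Posteriors on networks with cycles are hard to describe, and HPT show that they can be non-monotone. We avoid computing them.

Let $F_\theta(t)$ be the expected fraction of agents who have adopted by period $t$. Let $T$ be the first period in which $F_H-F_L$ reaches a small level $\eta$. By expansion, most agents can estimate this fraction from their neighbors. They can thus test the state accurately in period $T+1$. An agent who has not adopted before $T$ can use the test at the cost of one period, so she makes few mistakes.

The difficulty lies with agents who adopt before $T$. If one of them waited, her neighbors would react, and the test might lose its accuracy. We compare her instead with a more pessimistic type of herself. That type waits at least as long in equilibrium, so its experience of waiting is one that we control. Mimicking it earns the optimistic type a definite surplus. But the total surplus from adoption before $T$ is at most $\eta$. Hence few agents adopt that early.

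## 5 Equilibria with one-way links

For random variables $X,Y$, let $\mathrm{dist}(X,Y)=\mathbb E_H|X-Y|+\mathbb E_L|X-Y|$. The first lemma says that an agent profits from any disagreement between two rules.

**Lemma 1.** *In equilibrium, for any two rules $\sigma,\sigma'$ of agent $i$,*
$$U_i\ge\frac{u(1,\sigma)+u(1,\sigma')}2+\frac v4\,\mathrm{dist}(\delta^\sigma,\delta^{\sigma'}).$$

*Proof.* Let $A=\mathbb E_H|\delta^\sigma-\delta^{\sigma'}|$ and $B=\mathbb E_L|\delta^\sigma-\delta^{\sigma'}|$. For type $\ell$, the payoffs of the rules $\min\{\sigma,\sigma'\}$ and $\max\{\sigma,\sigma'\}$ have sum $u(\ell,\sigma)+u(\ell,\sigma')$ and difference $\ell A-B$. The better of the two yields
$$\tfrac12\big(u(\ell,\sigma)+u(\ell,\sigma')+|\ell A-B|\big).$$
Integrate against $\mathbb P_L$, using $\mathbb E_L\ell=1$ and (2). ∎

The second says that an agent whose behavior is nearly determined by the state is nearly always correct.

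**Lemma 2.** *In equilibrium, $1-p_i\le2v^{-2}(\mathrm{Var}_Hz_i+\mathrm{Var}_Lz_i)$.*

*Proof.* Let $c$ be the midpoint of $\mathbb E_Lz_i$ and $\mathbb E_Hz_i$. By (1), it is at least $v/2$ from each, and $\mathbb P_L[0<z_i\le c]\le\mathbb P_H[0<z_i\le c]$. Therefore
$$2(1-p_i)=\mathbb P_H[z_i=0]+\mathbb P_L[z_i>0]\le\mathbb P_H[z_i\le c]+\mathbb P_L[z_i>c].$$
Apply Chebyshev's inequality to both terms. ∎

To illustrate, let $j,k$ be children of $i$ in a directed regular tree. Their adoption times are conditionally independent, so $\mathrm{dist}(z_j,z_k)$ is at least the sum of the four conditional variances. Applying the lemmas with the rules $\tau_j+1$ and $\tau_k+1$ gives
$$U_i\ge\delta\,\frac{U_j+U_k}2+\frac{\delta v^3}8(2-p_j-p_k).$$
In a symmetric equilibrium this yields $1-p_i\le4(1-\delta)/(\delta v^3)$. In Appendices B and C, a spectral gap takes the place of independence.

The argument needs $j$ to behave in the same way when $i$ waits for her. The equilibria of Section 3.3 break this in two ways. In Theorem 4, an agent who waits stops her later neighbors from adopting. In Theorem 5, her housemates pass a wave of adoption on without her. In both cases, waiting gives her little access to what others know.

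## 6 Conclusion

Strong expansion yields approximate learning in every equilibrium. With one-way links, any fixed expansion yields exact learning in the patient limit. With reciprocal links it need not.

The bounds for arbitrary equilibria concern the average agent, and the positive results on infinite networks concern symmetric equilibria. Theorems 4 and 5 exhibit bad equilibria without excluding good ones. We have not determined the optimal dependence on $\lambda$ in Theorem 1, and we do not characterize the amenable networks that admit learning.

## Appendix A: Proof of Theorem 1

The following proposition also applies to symmetric equilibria on Cayley networks, with $\langle\cdot\rangle$ denoting the value at $o$. Let $F_\theta(t)=\langle\mathbb P_\theta[\tau_i\le t]\rangle$.

**Proposition 1.** *Fix an equilibrium and $\Lambda>0$. Suppose that for each $t\le R$ and each $i$ there is a function $M_i(t)$ of the indicators $\mathbf 1\{\tau_j\le t\}$, with $j$ ranging over $i$ and her neighbors, such that in both states*
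$$\big\langle\mathbb E_\theta(M_i(t)-F_\theta(t))^2\big\rangle\le\Lambda^2F_\theta(t).\tag{4}$$
*Then $\langle1-p_i\rangle\le C(\Lambda+1-\delta)$.*

*Proof.* Put $K=\max\{4/v^2,\,1+2\beta/(\alpha v)\}$ and $\eta=4\sqrt K\Lambda$. We may assume $\eta\le v/2$ and $1-\delta\le v$, since otherwise the claim is trivial.

**Step 1: a test of the state.** Let $D=F_H-F_L$, with $D(-1)=0$. By (1), $D$ is nondecreasing and
$$v\le\langle U_i\rangle=\sum_{t\ge0}\delta^t\big(D(t)-D(t-1)\big).$$
So there is a first period $T$ with $D(T)\ge\eta$, and $v\le\eta+\delta^T$. Hence $\delta^T\ge v/2$ and $T\le R$.

Define
$$B_i=\Big\{M_i(T)>\frac{F_H(T)+F_L(T)}2\Big\},\qquad\gamma_i=\mathbb P_H[B_i^c]+\mathbb P_L[B_i].$$
Write $\mathcal E=2\langle1-p_i\rangle$, so that $F_L(T)\le\mathcal E$. By (4) and Markov's inequality,
$$\langle\gamma_i\rangle\le\frac{4\Lambda^2(D(T)+2F_L(T))}{D(T)^2}\le\frac{4\Lambda^2}\eta+\frac{8\Lambda^2\mathcal E}{\eta^2}\le\Lambda+\frac{\mathcal E}{2K}.\tag{5}$$

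**Step 2: decisions from period $T$ on.** Consider the following deviation. Agent $i$ follows her strategy before $T$. If she has not adopted by then, she adopts at $T+1$ on $B_i$, and otherwise never. The others' actions through period $T$ are unaffected. She also knows what she would have done at $T$, so she can determine whether $B_i$ occurs.

Let $w_i=\min\{1,z_i/\delta^T\}$. The deviation is unprofitable, so
$$\mathbb E_H[w_i;\tau_i\ge T]-\mathbb E_L[w_i;\tau_i\ge T]\ge\delta\big(\mathbb P_H[\tau_i\ge T]-\gamma_i\big).$$
Since $w_i=1$ when $\tau_i<T$, this gives
$$\mathbb E_H[1-w_i]+\mathbb E_L[w_i;\tau_i\ge T]\le1-\delta+\gamma_i.\tag{6}$$
By (1), $\mathbb E_L[1-w_i;\tau_i<\infty]\le\mathbb E_H[1-w_i;\tau_i<\infty]$. Together with (6), this implies
$$\mathbb P_H[\tau_i=\infty]+\mathbb P_L[T\le\tau_i<\infty]\le1-\delta+\gamma_i.\tag{7}$$

**Step 3: decisions before $T$.** For a type $\omega$ of agent $i$, with ratio $\ell$ and optimal rule $\sigma$, put
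$$a(\omega)=\mathbb P_H[\sigma<T],\qquad g(\omega)=\ell\,a(\omega)-\mathbb P_L[\sigma<T],\qquad h(\omega)=\mathbb E_H(1-\delta^{\sigma-T})^+.$$
Optimality gives $\ell\,\mathbb P_H[\sigma=t]\ge\mathbb P_L[\sigma=t]$ for every finite $t$. Therefore
$$g(\omega)\ge\ell\,\mathbb E_H[\delta^\sigma;\sigma<T]-\mathbb E_L[\delta^\sigma;\sigma<T]\ge0.\tag{8}$$

Let $\omega'$ be a type with ratio $\ell'<\ell$ and optimal rule $\sigma'$. We claim that $\sigma\le\sigma'$ almost surely. Let $A$ and $B$ be the expectations of $(\delta^{\sigma'}-\delta^\sigma)^+$ in states $H$ and $L$. Type $\omega$ could use $\min\{\sigma,\sigma'\}$, so $\ell A\le B$. Type $\omega'$ could use $\max\{\sigma,\sigma'\}$, so $B\le\ell'A$. Thus $A=B=0$, proving the claim.

It follows that on the event $Q=\{\sigma<T\}$, type $\omega$ can switch to $\sigma'$, and type $\omega'$ can switch to never adopting. Neither switch is profitable. With (8), these two facts give in turn
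$$g(\omega)\ge\ell\,\mathbb E_H[\delta^{\sigma'};Q]-\mathbb E_L[\delta^{\sigma'};Q]\ge(\ell-\ell')\,\mathbb E_H[\delta^{\sigma'};Q].$$
Moreover, $\mathbb E_H[\delta^{\sigma'};Q]\ge\delta^T(a(\omega)-h(\omega'))$ and $a(\omega')\le a(\omega)$. So for almost every pair of types, in either order,
$$|\ell-\ell'|\,a(\omega)\le\delta^{-T}\big(g(\omega)+g(\omega')\big)+\beta\big(h(\omega)+h(\omega')\big).$$

Integrate both types independently against $\mathbb P_L$. By (2), the left side is at least $v\int\ell a\,d\mathbb P_L=v\,\mathbb P_H[\tau_i<T]$. On the right,
$$\int g\,d\mathbb P_L=\mathbb P_H[\tau_i<T]-\mathbb P_L[\tau_i<T]=:D_i,\qquad\int h\,d\mathbb P_L\le\frac{\mathbb E_H[1-w_i]}\alpha.$$
Using (1), (6) and $\delta^T\ge v/2$, we obtain
$$\mathbb P_L[\tau_i<T]\le\mathbb P_H[\tau_i<T]\le\frac4{v^2}D_i+\frac{2\beta}{\alpha v}(1-\delta+\gamma_i).\tag{9}$$

**Step 4: combining the bounds.** We have $\langle D_i\rangle=D(T-1)<\eta$. Adding (7) and (9), averaging, and using (5) gives
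$$\mathcal E\le K\big(\eta+1-\delta+\langle\gamma_i\rangle\big)\le K(\eta+1-\delta+\Lambda)+\mathcal E/2.$$
Hence $\mathcal E\le C(\Lambda+1-\delta)$. ∎

*Proof of Theorem 1.* Let $P$ attain $\lambda(G)$. For $t\le R$, set $f_j=\mathbf 1\{\tau_j\le t\}$ and $M_i(t)=(Pf)_i$. Then
$$M_i(t)-F_\theta(t)=((P-J)f)_i+\big(\langle f_j\rangle-F_\theta(t)\big).$$
The first term has average second moment at most $\lambda(G)^2F_\theta(t)$. By (3), the second has second moment at most $(1-\delta)^2F_\theta(t)$. So (4) holds with $\Lambda=2(\lambda(G)+1-\delta)$. ∎

## Appendix B: Proofs of Theorem 2 and Corollary 1

We may assume $\delta\ge1/2$. Let $f_j=z_j\mathbf 1\{\tau_j\le R\}$, so that $0\le z_j-f_j\le1-\delta$. Lemma 2 gives
$$\langle1-p_i\rangle\le C\sum_\theta\langle\mathrm{Var}_\theta f_i\rangle+C(1-\delta)^2.\tag{10}$$

*Proof of Theorem 2.* If $(i,j)$ is one-way, then $j$'s actions through period $R$ do not depend on $i$'s. So $i$ has a rule $\sigma$ with $\delta^\sigma=\delta f_j$: adopt at $\tau_j+1$ if $\tau_j\le R$, and otherwise never. It satisfies $u(1,\sigma)\ge U_j-2(1-\delta)$. For two one-way links $(i,j)$ and $(i,k)$, Lemma 1 gives
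$$\frac{\delta v}4\,\mathrm{dist}(f_j,f_k)\le U_i-\frac{U_j+U_k}2+2(1-\delta).$$
For the $\zeta n$ exceptional agents, this holds trivially after adding $2$ to the right side.

Multiply by $P_{ij}P_{ik}$, sum over $j,k$, and average over $i$. The utilities cancel because $P$ is doubly stochastic. Hence
$$\Big\langle\sum_{j,k}P_{ij}P_{ik}\,\mathrm{dist}(f_j,f_k)\Big\rangle\le C(1-\delta+\zeta).\tag{11}$$

In each state, $\mathrm{Var}_\theta(f_j-f_k)\le\mathbb E_\theta|f_j-f_k|$ and
$$\frac12\Big\langle\sum_{j,k}P_{ij}P_{ik}\mathrm{Var}_\theta(f_j-f_k)\Big\rangle=\langle\mathrm{Var}_\theta f_i\rangle-\langle\mathrm{Var}_\theta(Pf)_i\rangle.$$
Let $\tilde f=f-\mathbb E_\theta f$. The decomposition $P\tilde f=(P-J)\tilde f+J\tilde f$ is orthogonal. So by (3),
$$\langle\mathrm{Var}_\theta(Pf)_i\rangle\le\lambda^2\langle\mathrm{Var}_\theta f_i\rangle+(1-\delta)^2.$$
Therefore $(1-\lambda^2)\langle\mathrm{Var}_\theta f_i\rangle\le C(1-\delta+\zeta)$, and (10) finishes the proof. ∎

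*Proof of Corollary 1.* (a) Call $i$ *typical* if the sets reachable in at most $R$ steps from $\pi_1(i)$ and from $\pi_2(i)$ are disjoint and exclude $i$. Exploring these sets reveals a bounded number of values of the permutations. Each is uniform over all but boundedly many agents. With probability $1-O(1/n)$, these values and $i$ are pairwise more than $2R$ apart in the original network, ignoring directions. In that case $i$ is typical. By Markov's inequality, all but $o(n)$ agents are typical with probability tending to one.

The new links of a typical agent are one-way. So the derivation of (11) applies with $\zeta=o(1)$ and $P$ the average of the two permutation matrices. For typical $i$, the variables $f_{\pi_1(i)}$ and $f_{\pi_2(i)}$ are conditionally independent. Their distance is thus at least the sum of their four conditional variances. This gives $\sum_\theta\langle\mathrm{Var}_\theta f_i\rangle\le C(1-\delta)+o(1)$, and (10) applies.

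(b) By Friedman (2008), with probability tending to one all nontrivial adjacency eigenvalues of the added graph have absolute value at most $2\sqrt{d-1}+o(1)$. Then $\lambda(G)\le2/\sqrt d$ for large $n$, and Theorem 1 applies. ∎

## Appendix C: Proof of Theorem 3

The next fact is known (see Backhausz and Virág, 2017). We include a short proof.

**Lemma 3.** *Let $(\omega_g)$ be i.i.d., and let $X_g=\varphi((\omega_{gh})_h)$ for a square-integrable $\varphi$. Then $\mathrm{Var}\big(\sum_s\mu(s)X_s\big)\le\rho(\mu)^2\,\mathrm{Var}X_o$.*

*Proof.* By approximation and scaling, assume that $\varphi$ has mean zero, has norm one, and depends on finitely many coordinates. The maps $T_g:\varphi\mapsto X_g$ form a unitary representation. Let $A=\sum_s\mu(s)T_s$, and write $(A^*A)^k=\sum_g\nu_k(g)T_g$. Each $\nu_k(g)$ is a matrix entry of the corresponding operator on $\ell^2$, so $0\le\nu_k(g)\le\rho(\mu)^{2k}$.

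The inner product $(T_g\varphi,\varphi)$ is nonzero for only a finite number $N$ of elements $g$. Jensen's inequality for the spectral measure of $A^*A$ gives
$$\|A\varphi\|^{2k}\le\big((A^*A)^k\varphi,\varphi\big)\le N\rho(\mu)^{2k}.$$
Take $k$-th roots and let $k\to\infty$. ∎

*Proof of (a).* Let $M_o(t)=\sum_s\mu(s)\mathbf 1\{\tau_s\le t\}$. In state $\theta$ its mean is $F_\theta(t)$. By Lemma 3, its variance is at most $\rho(\mu)^2F_\theta(t)$. Apply Proposition 1. ∎

*Proof of (b).* Assume $\delta\ge1/2$, and let $U$ be the common value of $U_i$. There are no directed cycles, so $\tau_s+1$ is a rule for $o$ for each $s\in S$, and $u(1,\tau_s+1)=\delta U$. Lemma 1 gives
$$\mathrm{dist}(z_s,z_{s'})\le C(1-\delta)\qquad\text{for all }s,s'\in S.$$

We next show that an agent also agrees with her own neighbors. Since the group is nonamenable, $S$ contains distinct elements $s,s'$. By acyclicity, we can label them so that no directed path leads from $s'$ to $s$. Then $Y=z_{s^{-1}s'}$ does not depend on $\omega_o$. By symmetry, $\mathrm{dist}(z_o,Y)\le C(1-\delta)$.

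Conditioning on $o$'s type and using $\ell\ge\alpha$, we get
$$\mathrm{dist}(z_o,Y)\ge\alpha\int\mathrm{dist}(\delta^{\sigma_\omega},Y)\,d\mathbb P_L(\omega).$$
So some fixed rule $\sigma$ satisfies $\mathrm{dist}(\delta^\sigma,z_o)\le C(1-\delta)$. In particular, $u(1,\sigma)\ge U-C(1-\delta)$.

Now apply Lemma 1 to $\sigma$ and $\tau_s+1$, for any $s\in S$. It gives $\mathrm{dist}(\delta^\sigma,\delta z_s)\le C(1-\delta)$, and hence
$$\mathrm{dist}(z_o,z_s)\le C(1-\delta).$$
By symmetry this also holds for $s\in S^{-1}$.

Let $\mu$ be uniform on $S\cup S^{-1}$. Lemma 3 and the Cauchy–Schwarz inequality give
$$(1-\rho)\mathrm{Var}_\theta z_o\le\mathrm{Var}_\theta z_o-\mathrm{Cov}_\theta\Big(z_o,\sum_s\mu(s)z_s\Big)=\frac12\sum_s\mu(s)\mathbb E_\theta(z_o-z_s)^2\le C(1-\delta).$$
Lemma 2 completes the proof. ∎

## Appendix D: Proof of Theorem 4

Let $M=\Delta^{\Delta+1}$. Choose $q>0$ with $q(1+q)^M\le1/2$ and $Mq\le\varepsilon$. A signal is *bad* with probability $q$ in state $L$ and $q^2$ in state $H$. Otherwise it is *good*. The likelihood ratios are $q$ and $1+q$. So any configuration of at most $M$ signals that includes a bad one has likelihood ratio at most $1/2$. Choose $\delta_0$ with $1-\delta_0^\Delta<q(1-q)^M/2$.

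Color the agents with $0,\dots,\Delta$ so that neighbors have different colors. Let $A_i$ consist of $i$ and all agents reachable from her along paths of decreasing color. Let $t_i$ be the length of the longest such path. Then $|A_i|\le M$ and $t_i\le\Delta$.

Agent $i$'s strategy is to adopt in period $t_i$ if her signal is good and all her neighbors of lower color have adopted. Otherwise she never adopts. By induction, she adopts exactly on the event $Q_i$ that all signals in $A_i$ are good. Hence $p_i\le(1+Mq)/2$.

We check that this is a best response. While $i$ waits, her neighbors of higher color never adopt. Each neighbor $j$ of lower color reveals, by her action at $t_j$, whether $Q_j$ holds. So everything $i$ can learn is a function of the signals in $A_i$.

Once she knows that $Q_i$ has failed, never adopting is optimal. If she has not learned this by period $t_i$, she knows that $Q_i$ holds. Her likelihood ratio then exceeds one and no more information will arrive, so adopting at once is optimal.

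It remains to consider a period $t<t_i$, on the event $E\supseteq Q_i$ that she has seen no evidence against $Q_i$. Some neighbor $j$ of lower color has $t_j=t_i-1\ge t$. Her signal has not yet been revealed, so $\mathbb P_L[E\setminus Q_i]\ge q(1-q)^M$. Write $x=\mathbb P_H[Q_i]-\mathbb P_L[Q_i]\in[0,1]$. Adopting at $t$ on $E$ contributes at most
$$\delta^t\big(x-q(1-q)^M/2\big)$$
to $U_i$. The prescribed strategy contributes $\delta^{t_i}x\ge\delta^t(x-(1-\delta^\Delta))$, which is strictly more. ∎

## Appendix E: Proof of Theorem 5

A signal is good with probability $q_H=0.24$ in state $H$ and $q_L=0.005$ in state $L$. The likelihood ratios are $\beta=48$ and $\alpha=0.76/0.995$, so $\alpha\beta>36$.

Removing a household splits the tree into three branches. Each has $n_k=m(2^{k+1}-1)$ agents within distance $k$ of its root household. Fix $T\ge3$. Since $\alpha^{n_T}<1/4$, we can choose $\varepsilon\in(0,1)$ such that
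$$r:=\frac{1-\varepsilon q_H}{1-\varepsilon q_L}\quad\text{satisfies}\quad r^{n_T}=\frac14.$$

**Strategies.** Call a rule *admissible* if:

1. it does not adopt in period $0$, and in periods $1,\dots,T$ it adopts exactly when it has seen an adoption;
2. it adopts in period $T+1$ if some adjacent household is *split*, meaning that some but not all of its members have adopted.

An agent with a good signal adopts in period $0$ with probability $\varepsilon$, and is then called a *seed*. All other agents draw an admissible rule from a distribution $\mu_{\rm good}$ or $\mu_{\rm bad}$, according to their signal. We require these distributions to be invariant under the permutations of neighbors induced by automorphisms that fix the agent. A seed has likelihood ratio $\beta$, and a non-seed has likelihood ratio $r$.

A non-seed whose household is at distance $k\le T$ from the nearest seed's household adopts in period $\max\{k,1\}$. Nobody farther away adopts by period $T$. This remains true of the other agents when one agent $i$ never adopts, because her housemates transmit adoption in her place. Requirement 2 takes effect only off the equilibrium path. It is the best response of an agent who infers from the unexpected split that the state is high.

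**Following an adoption is optimal.** Consider the play in which $i$ never adopts. Let $\nu$ be one plus the first period in which one of her neighbors adopts. If $\nu=t\le T$, her housemates adopt by period $t$. All her neighbors then adopt by period $t+1$, by requirement 1 if $t<T$ and by requirement 2 if $t=T$.

Suppose $t\ge2$. Her entire observed history shows that her housemates are not seeds. For each branch it also reveals $\min\{k,t+1\}$, where $k$ is the distance from the branch's root to the nearest seed in that branch. In some branch, $k=t-1$. Each such history is therefore an event determined by the seed status of at most
$$m-1+n_{t-1}+2n_t\le2.55\,n_T$$
agents, at least one of whom is a seed. For $t=1$ the same holds with $m-1+3n_1\le n_T$ agents.

So even with a bad signal, her likelihood ratio given the entire history is at least $\alpha\beta\,4^{-2.55}>1$. Hence an agent who reaches period $\nu\le T$ does best to adopt at once.

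**A fixed point.** Let $W$ be the maximum of $u(\beta,\sigma)$ over admissible rules. It is continuous in $(\mu_{\rm good},\mu_{\rm bad},\delta)$. At $\delta=1/2$ we have $W\le\beta/2<\beta-1$.

The event $Q=\{\nu>T+1\}$ says that $m-1+3n_T$ specified agents are not seeds. Thus $\mathbb P_H[Q]\le\mathbb P_L[Q]/64$. Consider the admissible rule that adopts at $\nu$ if $\nu\le T+1$, and otherwise never. Its payoff does not depend on the two distributions. As $\delta\to1$, it tends to
$$\beta-1+\mathbb P_L[Q]-\beta\,\mathbb P_H[Q]>\beta-1.$$
So there is a $\bar\delta\in(1/2,1)$ at which $W>\beta-1$ for all choices of the distributions.

Define a correspondence on triples $(\mu_{\rm good},\mu_{\rm bad},\delta)$ with $\delta\in[1/2,\bar\delta]$. Its first two coordinates are the invariant distributions supported on the best admissible rules for each signal. These exist, by averaging over a finite group. Its third coordinate is the set of maximizers of $\delta'(\beta-1-W)$ over $\delta'\in[1/2,\bar\delta]$.

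The domain is compact and convex, the values are nonempty and convex, and the graph is closed. By Glicksberg (1952), there is a fixed point. Call its discount factor $\delta_T$. If $W>\beta-1$ there, then $\delta_T=1/2$. If $W<\beta-1$, then $\delta_T=\bar\delta$. Both are impossible, so $W=\beta-1$. An agent with a good signal is therefore indifferent about being a seed.

**No other rule is better.** Any rule is weakly improved by adopting no later than $\nu$ whenever $\nu\le T$. Requirement 2 costs the agent nothing, since on $\{\nu>T\}$ no adjacent household is split through period $T$. The only rules left to check adopt at some $t\le T$ after seeing nothing. These are the rules $\min\{\nu,t\}$.

With a bad signal, adopting after seeing nothing has negative expected payoff. Continuing, and adopting at $\nu$ only if $\nu\le T$, has nonnegative expected payoff. With a good signal,
$$u(\beta,\min\{\nu,t\})=\beta-1-(1-\delta)\sum_{k=0}^{t-1}\delta^k\big(\beta\,\mathbb P_H[\nu>k]-\mathbb P_L[\nu>k]\big).$$
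For $k<T$, the event $\{\nu>k\}$ says that at most $m-1+3n_{T-2}\le n_T$ specified agents are not seeds. Its likelihood ratio is at least $1/4>1/\beta$. So the displayed payoff is at most $\beta-1$, and the fixed point is an equilibrium.

**The limit $T\to\infty$.** From $r^{n_T}=1/4$ we get $\varepsilon\to0$ and $n_T\varepsilon q_L\to(\log4)/47$. For each fixed $k$ and all $T\ge k$,
$$\beta-1=W\le\beta\big(\mathbb P_H[\nu\le k]+\delta_T^k\big),$$
and $\mathbb P_H[\nu\le k]\to0$. Thus $\liminf_T\delta_T^k\ge47/48$ for every $k$, which forces $\delta_T\to1$.

Finally, an agent adopts whenever there is a seed within distance $T$ of her household. That region contains $m+3n_{T-1}=(3/2+o(1))\,n_T$ agents. Hence
$$\liminf_{T\to\infty}\mathbb P_L[\tau_i<\infty]\ge1-4^{-3/94}>0.04,$$
and so $p_i\le0.98$ for all large $T$. ∎
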